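\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Aut}{{\rm Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\newtheorem{corr}[theoremm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title[Nilpotent subgroups and the Fitting subgroup]{On nilpotent subgroups and the index \\ of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group $G$ has a nilpotent subgroup of index $n>1$. In 1997, Babai, Goodman and Pyber proved that the Fitting subgroup $F(G)$ has index at most $n^c$ for an absolute constant $c$, and in 2000 Vdovin showed that one can take $c=3$. In this paper, we determine the optimal constant, which is $c = \log 288/\log 9 = 2.577\ldots$ More precisely, we prove that $|G:F(G)| \leqs \frac{1}{2}n^c$ and we describe the cases of equality. We also show that $|G:F(G)| \leqs n^2$ unless $n$ is divisible by $2$, $7$ or a Fermat prime. Each of these primes is a genuine exception, and we compute the corresponding optimal exponent. Finally, we obtain a sharp bound for groups with trivial soluble radical.
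\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group with a subgroup $H$ of index $n>1$. The core of $H$ can have index as large as $n!$, but structural assumptions on $H$ often force $G$ to have a much larger normal subgroup of the same kind. The model result is due to Chermak and Delgado \cite{CD}: if $H$ is abelian, then $G$ has a characteristic abelian subgroup of index at most $n^2$.

Here we consider the case where $H$ is nilpotent, so the task is to bound the index of the Fitting subgroup $F(G)$. Babai, Goodman and Pyber \cite{BGP} proved that $|G:F(G)| \leqs n^c$ for some absolute constant $c$, and an explicit value was found by Vdovin.

\begin{theorem}[Vdovin \cite{V}, 2000]\label{t:vdovin}
If a finite group $G$ has a nilpotent subgroup of index $n$, then $|G:F(G)| \leqs n^3$.
\end{theorem}

Zenkov \cite{Z} later showed that some three conjugates of $H$ intersect inside $F(G)$, which gives the same exponent. When two conjugates suffice, the bound improves to $n^2$. By a recent theorem of Huang, Lisi, Rizzoli and Sabatini \cite{HLRS}, this applies to all groups of odd order. The quadratic bound also holds for almost simple groups, by a theorem of Halasi, Mar\'oti, Navarro and Tiep \cite{HMNT}. For arbitrary groups we know of no improvement on Theorem \ref{t:vdovin}, and this leaves the following problem.

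\begin{problem}\label{p:main}
Determine the least constant $c$ such that $|G:F(G)| \leqs |G:H|^c$ for every finite group $G$ and every nilpotent subgroup $H$ of $G$.
\end{problem}

Our first result solves Problem \ref{p:main}. Put
\[
\gamma = \frac{\log 288}{\log 9} = 2.577\ldots
\]

\begin{theoremm}\label{t:A}
Let $G$ be a finite group with a nilpotent subgroup $H$ of index $n>1$. Then
\[
|G:F(G)| \leqs \tfrac{1}{2}n^{\gamma}.
\]
Equality holds if and only if both of the following conditions are satisfied:
\begin{itemize}
\item[{\rm (i)}] $G/F(G) \cong V{:}P$, where $V = \mathbb{F}_3^{2^k}$ for some $k \geqs 1$ and $P$ is a Sylow $2$-subgroup of $\GL(V)$;
\item[{\rm (ii)}] $F(G) \leqs H$ and $H/F(G)$ is a Sylow $2$-subgroup of $G/F(G)$.
\end{itemize}
Such pairs $(G,H)$ exist for every $k \geqs 1$.
\end{theoremm}

In the extremal examples $n$ is a power of $3$, so it is natural to ask how the exponent depends on the prime divisors of $n$. Call a prime \emph{exceptional} if it is $2$, $7$ or a Fermat prime. For a prime $q$, define
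\[
\theta(q) = \left\{\begin{array}{ll}
\log 27/\log 16 = 1.188\ldots & \mbox{if $q=2$} \\
\log 32/\log 9 = 1.577\ldots & \mbox{if $q=3$} \\
\log 8/\log 7 = 1.068\ldots & \mbox{if $q=7$} \\
\log(2q-2)/\log q & \mbox{if $q \geqs 5$ is a Fermat prime} \\
1 & \mbox{otherwise.}
\end{array}\right.
\]
For $n>1$, let $\theta(n)$ be the largest value of $\theta(q)$ over the prime divisors $q$ of $n$, and set $\theta(1)=1$. Then $\gamma = 1+\theta(3)$, and $\theta(m) \leqs \theta(n) \leqs \theta(3)$ whenever $m$ divides $n$.

\begin{theoremm}\label{t:B}
Let $G$ be a finite group with a nilpotent subgroup of index $n$. Then
\[
|G:F(G)| \leqs n^{1+\theta(n)}.
\]
Moreover, for each exceptional prime $q$ there are soluble examples in which $n$ is an arbitrarily large power of $q$ and $|G:F(G)| \geqs \frac{1}{2}n^{1+\theta(n)}$.
\end{theoremm}

This identifies the sets of primes for which the quadratic bound extends from abelian to nilpotent subgroups.

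\begin{corr}\label{c:C}
Let $\pi$ be a set of primes. The bound $|G:F(G)| \leqs |G:H|^2$ holds for all finite groups $G$ and all nilpotent subgroups $H$ whose index is a $\pi$-number if and only if $\pi$ contains no exceptional prime.
\end{corr}

We also determine the optimal bound for groups with trivial soluble radical. Put
\[
\theta_0 = \frac{\log 32}{\log 21} = 1.138\ldots
\]

\begin{theoremm}\label{t:D}
Let $G \ne 1$ be a finite group with $F(G)=1$ and a nilpotent subgroup of index $n$. Then $|G| \leqs \frac{1}{2}n^{1+\theta_0}$. Equality is attained for infinitely many $n$.
\end{theoremm}

\begin{remk}\label{r:earlier}
Several of the constants above have appeared in earlier work on linear groups.
\begin{itemize}
\item[{\rm (a)}] Wolf \cite{W} proved that a completely reducible nilpotent subgroup of $\GL(V)$ has order at most $\frac{1}{2}|V|^{\theta(3)}$. We include a short proof in the coprime case, since we need to know when equality holds.
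\item[{\rm (b)}] The exceptional primes are the characteristics in which a coprime linear group of prime power order can be larger than its module. They are familiar from Burnside's ``other'' $p^aq^b$-theorem, as corrected by Coates, Dwan and Rose \cite{CDR}.
\item[{\rm (c)}] For nilpotent linear groups there are further exceptions. If $q$ is any Mersenne prime, then the scalars and a Sylow $2$-subgroup of $\GL_2(q)$ generate a nilpotent group of order $2(q^2-1)$. Theorem \ref{t:B} shows that for $q \geqs 31$ these groups do not obstruct the quadratic bound.
\end{itemize}
\end{remk}

Let us describe the proof. In view of Remark \ref{r:earlier}(c), Theorem \ref{t:B} cannot be obtained by applying a bound for nilpotent linear groups to each factor of the Fitting series. Instead we separate the primes. The index $n$ factorises as $ab$, where $a = |F(G):H \cap F(G)|$ and $b = |G:HF(G)|$. Since
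\[
|G:F(G)| = b\,|H:H \cap F(G)|
\]
has no factor $a$, we can afford to use Wolf's bound for the coprime action of $H$ on $F(G)$. The action on the components of $G$ is controlled using \cite{HMNT}. What remains of the Sylow $p$-subgroup of $H$ lies in a normal subgroup $C_p$ of $G$, and the $C_p$ form a direct product modulo $F(G)$. (For soluble groups, these centralisers appear in Mann's description of nilpotent injectors \cite{M}.) Each prime can therefore be treated inside its own direct factor, using its own divisor of $b$.

Linear groups are handled in Section \ref{s:lin} and almost simple groups in Section \ref{s:as}, which is the only place where we use the classification of finite simple groups. The upper bounds in Theorems \ref{t:A} and \ref{t:B} are proved in Section \ref{s:gen}, and the examples are constructed in Section \ref{s:ex}.

\vspace{2mm}

\noindent \textbf{Notation.} All groups are finite, and simple groups are non-abelian. We write $E(G)$ for the product of the components of $G$ and $F^*(G) = F(G)E(G)$ for the generalised Fitting subgroup. If $H$ is nilpotent, then $H_p$ is its Sylow $p$-subgroup and $H_{p'}$ is its Hall $p'$-subgroup. The $p$-part of an integer $m$ is $(m)_p$. A group with trivial centre is identified with its group of inner automorphisms. Simple groups are named as in \cite{Atlas}, with ${\rm L}^{+} = {\rm L}$, ${\rm L}^{-} = {\rm U}$, $E_6^{+} = E_6$ and $E_6^{-} = {}^2E_6$.

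\section{Preliminaries}\label{s:prel}

\subsection{Number theory}

Let $Q$ be a power of the prime $q$. For a prime divisor $p$ of $Q-1$, set
\[
b_p = (Q-1)_p \cdot p^{1/(p-1)},
\]
and note that $b_p \leqs 2(Q-1)_p$.

\begin{lem}\label{l:sylow}
Let $p$ be a prime divisor of $Q-1$ and let $e \geqs 1$ be a power of $p$.
\begin{itemize}
\item[{\rm (i)}] If $p$ is odd, or $Q \equiv 1 \pmod 4$, or $e=1$, then $|\GL_e(Q)|_p = (Q-1)_p\, b_p^{e-1}$.
\item[{\rm (ii)}] If $p=2$, $Q \equiv 3 \pmod 4$ and $e \geqs 2$, then $|\GL_e(Q)|_2 = \frac{1}{2}(8(Q+1)_2)^{e/2}$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we have $(Q^i-1)_p = (Q-1)_p(i)_p$ for $1 \leqs i \leqs e$, and $(e!)_p = p^{(e-1)/(p-1)}$. In (ii) we have $(Q^{2j-1}-1)_2 = 2$ and $(Q^{2j}-1)_2 = 2(Q+1)_2(j)_2$ for $j \geqs 1$, and $((e/2)!)_2 = 2^{e/2-1}$.
\end{proof}

\begin{lem}\label{l:bp}
Let $p$ be a prime divisor of $Q-1$, and assume that $p$ is odd or $Q \equiv 1 \pmod 4$. Then $b_p \leqs Q^{\theta(q)}$.
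\end{lem}

\begin{proof}
If $(Q-1)_p < Q-1$, then $b_p \leqs Q-1$. So we may assume that $Q-1$ is a power of $p$. Write $Q = q^f$.

First let $p=2$, so $b_2 = 2Q-2$. If $f$ is odd, then $(Q-1)/(q-1)$ is odd and hence $f=1$. Thus $Q \geqs 5$ is a Fermat prime and $b_2 = Q^{\theta(q)}$. If $f$ is even, then $\sqrt{Q}-1$ and $\sqrt{Q}+1$ are powers of $2$, so $Q=9$ and $b_2 = 16 < 9^{\theta(3)}$.

Now let $p$ be odd, so $q=2$ and $Q \ne 16$. If $Q=4$, then $b_3 = \sqrt{27} = Q^{\theta(2)}$. If $Q=8$, then $b_7 = 7^{7/6} < 10 < Q^{\theta(2)}$. For $Q \geqs 32$ we have $b_p < \sqrt{3}\,Q < Q^{\theta(2)}$.
\end{proof}

\subsection{Coprime action and components}

The first lemma converts the action of a nilpotent subgroup into a divisor of its index.

\begin{lem}\label{l:coprime}
Let $H$ be a nilpotent subgroup of $G$, let $N$ be a normal $q$-subgroup of $G$ and let $K \leqs H_{q'}$. Set $V = [N/\Phi(N),K]$. Then $K/C_K(N)$ acts faithfully on $V$, and $|V|$ divides $|N:H \cap N|$.
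\end{lem}

\begin{proof}
Put $U = N/\Phi(N)$. By coprime action, $K/C_K(N)$ is faithful on $U$ and $U = V \oplus C_U(K)$. This gives the first assertion. As $H$ is nilpotent, $K$ centralises $H \cap N$. The image of $H \cap N$ in $U$ therefore lies in $C_U(K)$, which has index $|V|$.
\end{proof}

We will use the following standard facts (see \cite[Chapter 9]{I}). The subgroups $F(G)$ and $E(G)$ commute, and $C_G(F^*(G)) \leqs F(G)$. The group
\[
S = E(G)F(G)/F(G) \cong E(G)/Z(E(G))
\]
is a direct product of simple groups, possibly trivial. Since $E(G)$ is perfect, an element of $G$ that acts trivially on $S$ centralises $E(G)$.

\section{Linear groups}\label{s:lin}

In this section we establish the bounds for linear groups. The inequality in part (i) is Wolf's \cite{W}, and part (ii) is a quantitative form of the estimates behind \cite{CDR}.

\begin{prop}\label{p:lin}
Let $V$ be a finite vector space over $\mathbb{F}_q$, with $q$ prime, and let $K \ne 1$ be a nilpotent $q'$-subgroup of $\GL(V)$.
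\begin{itemize}
\item[{\rm (i)}] We have $|K| \leqs \frac{1}{2}|V|^{\theta(3)}$. Equality holds if and only if $q=3$, $\dim V = 2^k$ with $k \geqs 1$, and $K$ is a Sylow $2$-subgroup of $\GL(V)$.
\item[{\rm (ii)}] If $K$ has prime power order, then $|K| \leqs |V|^{\theta(q)}$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{l:sylow}(ii), the groups specified in (i) attain the bound. By Maschke's theorem, $K$ embeds in the direct product of the groups it induces on the irreducible summands of $V$. So it suffices to treat irreducible groups, and the inequality in (i) is then strict for reducible ones.

Assume $V$ is irreducible. Let ${\rm End}_K(V) = \mathbb{F}_Q$ and $|V| = Q^e$, so $V$ is absolutely irreducible of dimension $e$ over $\mathbb{F}_Q$. Each prime divisor $p$ of $|K|$ divides $|Z(K)|$, and hence divides $Q-1$. In particular, $Q \geqs 3$. Over the algebraic closure, $V$ is a tensor product of faithful irreducible modules $V_p$ for the groups $K_p$, and $e_p = \dim V_p$ is a power of $p$. Each $V_p$ is Galois invariant, so it can be realised over the finite field $\mathbb{F}_Q$. Therefore
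\[
|K_p| \leqs |\GL_{e_p}(Q)|_p, \qquad e = \prod_p e_p, \qquad \sum_p (e_p-1) \leqs e-1.
\]
Note that $2Q < Q^{\theta(3)}$ for $Q \geqs 4$, and that $2Q-2<Q^{\theta(3)}$ for $Q=3$.

\vspace{2mm}

\noindent \emph{Case 1. $Q \not\equiv 3 \pmod 4$ or $e$ is odd.}

\vspace{2mm}

Here Lemma \ref{l:sylow}(i) applies to every $K_p$. Since $b_p \leqs 2Q-2$, we get
\[
|K| \leqs (Q-1)(2Q-2)^{e-1} = \tfrac{1}{2}(2Q-2)^e < \tfrac{1}{2}|V|^{\theta(3)}.
\]
Suppose $K$ is a $p$-group. If $e=1$, then $|K|<|V|$. Otherwise $p$ is odd or $Q \equiv 1 \pmod 4$, and Lemma \ref{l:bp} gives $|K| \leqs b_p^e \leqs |V|^{\theta(q)}$.

\vspace{2mm}

\noindent \emph{Case 2. $Q \equiv 3 \pmod 4$ and $e$ is even.}

\vspace{2mm}

Put $s = (Q+1)_2$, so $|K_2| \leqs \frac{1}{2}(8s)^{e_2/2}$. If $Q=3$, then $K=K_2$ and
\[
|K| \leqs \tfrac{1}{2}32^{e/2} = \tfrac{1}{2}|V|^{\theta(3)},
\]
with equality only if $K$ is a Sylow $2$-subgroup of $\GL_e(3)$. Now let $Q \geqs 7$. For odd $p$ we have $b_p < Q$, and the sum of the $e_p-1$ over odd $p$ is at most $e-e_2$. Both $8s$ and $4s(Q-1)$ are less than $4Q^2$, whence
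\[
|K| \leqs \tfrac{1}{2}(8s)^{e_2/2} \cdot \frac{Q-1}{2} \cdot Q^{e-e_2} < \tfrac{1}{2}(2Q)^e < \tfrac{1}{2}|V|^{\theta(3)}.
\]
This proves (i).

If $K$ has prime power order, then $K=K_2$ and it suffices to show that $8s \leqs Q^{2\theta(q)}$. This is an equality for $Q \in \{3,7\}$, while $8s \leqs 8(Q+1)<Q^2$ for $Q \geqs 11$.
\end{proof}

\section{Almost simple groups}\label{s:as}

The goal of this section is the following result, which also yields the bound in Theorem \ref{t:D}.

\begin{prop}\label{p:ss}
Let $S \ne 1$ be a direct product of simple groups, let $A$ be a nilpotent subgroup of $\Aut(S)$ and set $m = |S:A \cap S|$. Then
\[
|A| \leqs \tfrac{1}{2}m^{\theta_0} < \tfrac{1}{2}m^{\theta(m)}.
\]
\end{prop}

We need two results from the literature.

\begin{thm}[{\cite[Theorem C]{HMNT}}]\label{t:hmnt}
If $Y$ is a nilpotent subgroup of an almost simple group $X$, then $|Y|^2<|X|$.
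\end{thm}

The second is part of the description of the centralisers of Sylow $2$-subgroups by Kondrat'ev and Mazurov.

\begin{thm}[\cite{KM}]\label{t:km}
Let $P$ be a Sylow $2$-subgroup of a simple group $T$ and let $c$ be the odd part of $|C_T(P)|$. If $c>1$, then one of the following holds, with $r$ odd and $\varepsilon = \pm 1$:
\begin{itemize}
\item[{\rm (i)}] $T = {\rm L}_k^{\varepsilon}(r)$ with $k \geqs 3$, and $c$ divides $(r-\varepsilon)^{t-1}$, where $t$ is the number of non-zero binary digits of $k$;
\item[{\rm (ii)}] $T = E_6^{\varepsilon}(r)$ and $c$ divides $r-\varepsilon$.
\end{itemize}
\end{thm}

In the next two lemmas, $T$ is a simple group, $Y$ is a nilpotent subgroup of $\Aut(T)$ and $m = |T:Y \cap T|$.

\begin{lem}\label{l:235}
The integer $m$ is divisible by $2$, $3$ or $5$.
\end{lem}

\begin{proof}
Suppose not. Then $Y \cap T$ contains Sylow $2$-, $3$- and $5$-subgroups of $T$, and these commute. So $|T|_3|T|_5$ divides the integer $c$ of Theorem \ref{t:km}. Every simple group has order divisible by $3$ or $5$, so $c>1$ and $T$ is as in (i) or (ii). These groups have order divisible by $3$, and therefore $w = (r-\varepsilon)_3>1$. In (i) we have $|T|_3 \geqs w^{k-1} > w^{t-1}$, and in (ii) we have $|T|_3 > w$. In both cases $|T|_3$ does not divide $c$, a contradiction.
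\end{proof}

\begin{lem}\label{l:as}
We have $2|Y| \leqs m^{\theta_0}$.
\end{lem}

\begin{proof}
Since $|TY:Y| = m$, Theorem \ref{t:hmnt} gives $|Y|<m$. If $m \geqs 150$, then $m^{\theta_0-1}>2$ and we are done. So assume $m \leqs 149$, in which case $|T| \leqs m|Y| < 149^2$. By \cite{Atlas}, either $T = {\rm L}_2(r)$ with $5 \leqs r \leqs 31$, or $T$ is one of
\[
A_7, \; {\rm L}_3(3), \; {\rm U}_3(3), \; {\rm M}_{11}, \; A_8, \; {\rm L}_3(4).
\]

A nilpotent subgroup either has prime power order or centralises an element whose order is not a prime power. From the centraliser orders in \cite{Atlas}, the nilpotent subgroups of the six listed groups have order at most $12$, $27$, $32$, $16$, $64$ and $64$, respectively. This gives $m \geqs 189$, so these groups do not arise.

Hence $T = {\rm L}_2(r)$. By Dickson's description of the subgroups of $T$, the order of $Y \cap T$ divides $r$, $|T|_2$ or $(r \pm 1)/(2,r-1)$. In particular, it is at most $r+1$. This gives $m>149$ if $r=16$ or $r \geqs 19$.

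Suppose $r \in \{5,9\}$ and $|Y \cap T| = r$. Then $Y \cap T$ is a self-centralising Sylow subgroup of $\Aut(T)$, so $Y \leqs T$ and $2|Y| = 2r < m$.

In the remaining cases, $|Y \cap T| \leqs \mu$ with $\mu$ as in Table \ref{tab:l2}. Thus $m \geqs |T|/\mu$ and $2|Y| \leqs 2\mu|{\rm Out}(T)|$. For $r \in \{8,11,13,17\}$ the table gives $2|Y|<m$. For $r \in \{5,7,9\}$ the result follows since $15^{\theta_0}>21$, $21^{\theta_0} = 32$ and $45^{\theta_0}>76$.
\end{proof}

\begin{table}[h]
\[
\begin{array}{lccccccc} \hline
r & 5 & 7 & 8 & 9 & 11 & 13 & 17 \\ \hline
\mu & 4 & 8 & 9 & 8 & 11 & 13 & 17 \\
|T|/\mu & 15 & 21 & 56 & 45 & 60 & 84 & 144 \\
2\mu|{\rm Out}(T)| & 16 & 32 & 54 & 64 & 44 & 52 & 68 \\ \hline
\end{array}
\]
\caption{The groups $T = {\rm L}_2(r)$ in the proof of Lemma \ref{l:as}}
\label{tab:l2}
\end{table}

\begin{proof}[Proof of Proposition \ref{p:ss}]
Write $S = T_1 \times \cdots \times T_k$ with each $T_i$ simple, and let $B$ be the kernel of the action of $A$ on these factors. A nilpotent permutation group of degree $k$ has order at most $2^{k-1}$ (see Dixon \cite{D}), so $|A:B| \leqs 2^{k-1}$.

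Let $Y_i$ be the image of $B$ in $\Aut(T_i)$ and put $m_i = |T_i:Y_i \cap T_i|$. Then $A \cap S \leqs \prod_i (Y_i \cap T_i)$, so $m_1 \cdots m_k$ divides $m$. By Lemma \ref{l:as},
\[
|A| \leqs \tfrac{1}{2}\prod_{i=1}^k 2|Y_i| \leqs \tfrac{1}{2}\prod_{i=1}^k m_i^{\theta_0} \leqs \tfrac{1}{2}m^{\theta_0}.
\]
Finally, $m$ is divisible by $2$, $3$ or $5$ by Lemma \ref{l:235}. As $\theta_0<\theta(2)<\theta(5)<\theta(3)$, we conclude that $\theta_0<\theta(m)$.
\end{proof}

To deduce the bound in Theorem \ref{t:D}, let $H$ be nilpotent of index $n$ in $G$ and take $S = F^*(G)$. Since $F(G)=1$, we have $S \leqs G \leqs \Aut(S)$. Also $|S:H \cap S| \leqs n$, so $|G| = n|H| \leqs \frac{1}{2}n^{1+\theta_0}$.

\section{Arbitrary finite groups}\label{s:gen}

We now prove the upper bounds in Theorems \ref{t:A} and \ref{t:B}, together with the description of equality. We begin with a single prime.

\begin{prop}\label{p:one}
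Let $X$ be a group with $O_p(X)=1$, let $Y$ be a nilpotent subgroup of index $m$ and let $P \ne 1$ be a $p$-subgroup of $Y$. Then
\[
|P| \leqs m^{\theta(m)} \quad \mbox{and} \quad |P| \leqs \tfrac{1}{2}m^{\theta(3)}.
\]
If the second bound is an equality, then $m = 3^{2^k}$ with $k \geqs 1$, and $P$ acts faithfully as a Sylow $2$-subgroup of $\GL(V)$ on an elementary abelian section $V$ of $O_3(X)$ of order $m$.
\end{prop}

\begin{proof}
Set $F = F(X)$ and $S = E(X)F/F$. Let $A$ be the subgroup of $\Aut(S)$ induced by $Y$ and put $m_0 = |S:A \cap S|$. Since $A \cap S$ contains $(YF/F) \cap S$, and $S$ is normal in $X/F$, we see that $m_0$ divides $|X:YF|$.

For each prime $q \ne p$, let $K^{(q)} = P/C_P(O_q(X))$. Let $V^{(q)}$ be the faithful $K^{(q)}$-module given by Lemma \ref{l:coprime} with $N = O_q(X)$. The product of the $|V^{(q)}|$ divides $|F:Y \cap F| = |YF:Y|$, so
\begin{equation}\label{e:div1}
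m_0\prod_q |V^{(q)}| \;\mbox{ divides }\; m.
\end{equation}
Now $C_X(F^*(X))$ is contained in the $p'$-group $F$, so $P$ acts faithfully on $F^*(X)$. Hence
\begin{equation}\label{e:P}
|P| \leqs |A|\prod_q |K^{(q)}|.
\end{equation}

If $K^{(q)} \ne 1$, then $q$ divides $m$ by \eqref{e:div1}. So Propositions \ref{p:lin}(ii) and \ref{p:ss} give the first bound. At least one factor on the right of \eqref{e:P} exceeds $1$, so Propositions \ref{p:lin}(i) and \ref{p:ss} give the second.

Suppose the second bound is an equality. Then $S=1$, because the inequality $|A|<\frac{1}{2}m_0^{\theta(3)}$ is strict when $S \ne 1$. Each non-trivial $K^{(q)}$ contributes a factor $\frac{1}{2}$, so there is exactly one of them. For this prime we must have $|V^{(q)}| = m$ and $|P| = |K^{(q)}| = \frac{1}{2}m^{\theta(3)}$. Now apply Proposition \ref{p:lin}(i).
\end{proof}

For the rest of the section, $H$ is a nilpotent subgroup of $G$ of index $n$. Write $F = F(G)$ and $E = E(G)$, use bars for images in $\bar{G} = G/F$, and set $S = \bar{E}$. We have $n = ab$, where
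\[
a = |F:H \cap F|, \qquad b = |\bar{G}:\bar{H}|.
\]
For each prime divisor $p$ of $|G|$, define the normal subgroup
\[
C_p = C_G(F_{p'}E),
\]
and observe that $F_p \leqs C_p$.

\begin{lem}\label{l:direct}
The normal subgroup $M = S\prod_p \bar{C}_p$ of $\bar{G}$ is the direct product of $S$ and the groups $\bar{C}_p$. In addition, $O_p(\bar{C}_p)=1$ for every $p$.
\end{lem}

\begin{proof}
Fix $p$ and put $D = EF_{p'}\prod_{q \ne p}C_q$. Then $D$ centralises $F_p$, so $C_p \cap D \leqs C_G(F^*(G)) \leqs F$. It follows that
\[
C_p \cap DF = C_p \cap DF_p = (C_p \cap D)F_p \leqs F,
\]
and thus $\bar{C}_p \cap \bar{D} = 1$. We also have $S \cap \prod_p \bar{C}_p \leqs Z(S) = 1$. So the product is direct.

Next, $C_p \cap F = F_p \times Z$, where $Z = Z(F_{p'})$ is central in $C_p$. Let $R$ be the preimage of $O_p(\bar{C}_p)$ in $C_p$. Then $R/Z$ is a $p$-group, so $R$ is nilpotent. Since $R$ is normal in $G$, we get $R \leqs F$.
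\end{proof}

We now attach three kinds of group to $H$:
\begin{itemize}
\item[{\rm (a)}] the subgroup $A$ of $\Aut(S)$ induced by $H$;
\item[{\rm (b)}] for each prime $q$, the group $L^{(q)} = H_{q'}/C_{H_{q'}}(F_q)$, with its faithful module $V^{(q)}$ from Lemma \ref{l:coprime};
\item[{\rm (c)}] for each prime $p$, the image $P^{(p)}$ of $H_p \cap C_p$ in $\bar{C}_p$.
\end{itemize}
Let $Y^{(p)}$ be the projection of $\bar{H} \cap M$ to $\bar{C}_p$. This is a nilpotent group containing $P^{(p)}$. Put
\[
m_0 = |S:A \cap S|, \qquad m_p = |\bar{C}_p:Y^{(p)}|.
\]

\begin{lem}\label{l:key}
The integer $\prod_q |V^{(q)}|$ divides $a$, the integer $m_0\prod_p m_p$ divides $b$, and
\begin{equation}\label{e:key}
|G:F| \leqs b\,|A|\prod_q |L^{(q)}|\prod_p |P^{(p)}|.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{l:coprime}. An element of $M$ acts on $S$ as conjugation by its $S$-component, so
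\[
\bar{H} \cap M \leqs (A \cap S) \times \prod_p Y^{(p)}.
\]
Therefore $m_0\prod_p m_p$ divides $|M:\bar{H} \cap M| = |\bar{H}M:\bar{H}|$, which divides $b$.

As $H$ is nilpotent, projection onto $H_{q'}$ is a homomorphism, so there is a natural homomorphism
\[
H \longrightarrow A \times \prod_q L^{(q)}.
\]
A $p$-element of $H$ lies in the kernel if and only if it centralises $E$ and every $F_q$ with $q \ne p$. The kernel is therefore $K = \prod_p (H_p \cap C_p)$, and this contains $H \cap F$. Hence
\[
|\bar{H}| = |H:K||\bar{K}| \leqs |A|\prod_q |L^{(q)}|\prod_p |P^{(p)}|.
\]
Since $|G:F| = b|\bar{H}|$, this gives \eqref{e:key}.
\end{proof}

By Lemma \ref{l:direct}, Proposition \ref{p:one} applies to $P^{(p)} \leqs Y^{(p)} \leqs \bar{C}_p$ whenever $P^{(p)} \ne 1$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:B}]
The integers $m_0$ and $m_p$ divide $n$, so Propositions \ref{p:ss}, \ref{p:lin}(i) and \ref{p:one} give
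\[
|A| \leqs m_0^{\theta(n)}, \qquad |L^{(q)}| \leqs |V^{(q)}|^{\theta(3)}, \qquad |P^{(p)}| \leqs m_p^{\theta(n)}.
\]
By Lemma \ref{l:key} we get $|G:F| \leqs a^{\theta(3)}b^{1+\theta(n)}$. This is at most $n^{1+\theta(n)}$, because $\theta(3)<2 \leqs 1+\theta(n)$.
\end{proof}

\begin{proof}[Proof of the upper bound and the equality criterion in Theorem \ref{t:A}]
If all the groups $A$, $L^{(q)}$ and $P^{(p)}$ are trivial, then \eqref{e:key} gives $|G:F| \leqs n < \frac{1}{2}n^{\gamma}$, since $n \geqs 2$. Otherwise we use the bounds
\[
|A| < \tfrac{1}{2}m_0^{\theta(3)}, \qquad |L^{(q)}| \leqs \tfrac{1}{2}|V^{(q)}|^{\theta(3)}, \qquad |P^{(p)}| \leqs \tfrac{1}{2}m_p^{\theta(3)},
\]
which are valid when $S \ne 1$, $L^{(q)} \ne 1$ and $P^{(p)} \ne 1$, respectively. At least one of them applies, so Lemma \ref{l:key} yields
\[
|G:F| \leqs \tfrac{1}{2}a^{\theta(3)}b^{\gamma} = \frac{n^{\gamma}}{2a} \leqs \tfrac{1}{2}n^{\gamma}.
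\]

Suppose equality holds. Then $a=1$, so $F \leqs H$ and every $L^{(q)}$ is trivial. The strict inequality for $|A|$ forces $S=1$. Moreover, exactly one of the groups $P^{(p)}$ is non-trivial. Calling it $P$, we have $m_p = n$ and $|P| = \frac{1}{2}n^{\theta(3)} = |\bar{H}|$. In particular, $\bar{H} = P$.

By Proposition \ref{p:one}, we have $p=2$ and $n = 3^{2^k}$ with $k \geqs 1$, and $P$ acts as a Sylow $2$-subgroup of $\GL(V)$ on a section $V$ of $O_3(\bar{C}_2)$ of order $n$. Since $|\bar{G}| = n|P|$, this section is $O_3(\bar{C}_2)$ itself, which is normal in $\bar{G}$. Thus $\bar{G} = V{:}P$, and conditions (i) and (ii) hold.

Conversely, assume (i) and (ii) and set $d = 2^k$. Then $n = 3^d$, and Lemma \ref{l:sylow}(ii) gives $|G:F| = \frac{1}{2}288^{d/2} = \frac{1}{2}n^{\gamma}$.
\end{proof}

\section{Examples}\label{s:ex}

It remains to show that the exponents cannot be lowered.

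\begin{lem}\label{l:ex}
Let $p$ and $q$ be distinct primes, let $V$ be a finite vector space in characteristic $q$ and let $P$ be a $p$-subgroup of $\GL(V)$. Then there is a soluble group $G$ such that $F(G)$ is a $p$-group and $G/F(G) \cong V{:}P$. In particular, a Sylow $p$-subgroup of $G$ has index $n = |V|$, and $|G:F(G)| = n|P|$.
\end{lem}

\begin{proof}
Let $X = V{:}P$, let $W$ be the regular $\mathbb{F}_pX$-module and set $G = W{:}X$. As $P$ is faithful on $V$, we have $O_p(X)=1$ and so $O_p(G) = W$. The subgroup $O_q(G)$ centralises $W$, and $C_G(W) = W$. Therefore $F(G) = W$.
\end{proof}

Let $q$ be an exceptional prime. We apply Lemma \ref{l:ex} with $V = \mathbb{F}_Q^e$ and $P$ a Sylow $p$-subgroup of $\GL_e(Q)$, where $e = p^k$ for any $k \geqs 1$. The choices of $p$ and $Q$ are listed in Table \ref{tab:ex}, together with the order of $P$, which is given by Lemma \ref{l:sylow}.

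\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll} \hline
q & p & Q & |P| \\ \hline
2 & 3 & 4 & 3^{(3e-1)/2} = n^{\theta(q)}/\sqrt{3} \\
3,\, 7 & 2 & q & \frac{1}{2}(8q+8)^{e/2} = n^{\theta(q)}/2 \\
\mbox{Fermat prime, } q \geqs 5 & 2 & q & \frac{1}{2}(2q-2)^e = n^{\theta(q)}/2 \\ \hline
\end{array}
\]
\caption{Examples with $n = Q^e$}
\label{tab:ex}
\end{table}

In every row, $n$ is a power of $q$ and $|G:F(G)| \geqs \frac{1}{2}n^{1+\theta(q)}$. This completes the proof of Theorem \ref{t:B}. Corollary \ref{c:C} follows, since $\theta(q)>1$ precisely when $q$ is exceptional. For $q=3$, taking $H$ to be a Sylow $2$-subgroup of $G$ gives a pair satisfying conditions (i) and (ii) of Theorem \ref{t:A} for each $k \geqs 1$, and this completes the proof of that theorem.

Finally, let $d$ be a power of $2$, let $R$ be a Sylow $2$-subgroup of $S_d$ and take $G = {\rm PGL}_2(7) \wr R$. Then $F(G)=1$, a Sylow $2$-subgroup of $G$ has index $n = 21^d$, and
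\[
|G| = 336^d \cdot 2^{d-1} = \tfrac{1}{2}672^d = \tfrac{1}{2}n^{1+\theta_0}.
\]
Together with the bound at the end of Section \ref{s:as}, this proves Theorem \ref{t:D}.

\end{document}
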